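\documentclass{article}
\usepackage[a4paper, total={6in, 8.5in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\kh}{\mathrm{Kh}}
\newcommand{\ve}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{defn}{Definition}

\title{Twisted Khovanov homology, homological width\\ and mod 2 instanton homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every two-fold marked link we construct a spectral sequence, with mod 2 coefficients, from twisted Khovanov homology to the framed instanton homology of the double branched cover with the corresponding $SO(3)$-bundle. This proves a conjecture of Scaduto and Stoffregen. The pages are $\delta$-graded, and the first possible differential lowers $\delta$ by three. The agreement of the two theories for two-fold quasi-alternating links therefore extends to all links of Khovanov width at most three. In particular, we determine the mod 2 framed instanton homology of every Seifert fibered space over $S^2$, with every bundle.
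\end{abstract}

\section{Introduction}

The twisted Khovanov homology $\kh(L,\omega)$ was defined by Scaduto and Stoffregen \cite{ss}, building on work of Roberts \cite{roberts} and Jaeger \cite{jaeger}. Here $L\subset S^3$ is a link and $\omega$ is a \emph{two-fold marking}: an even number of dots on $L$, counted mod 2 on each component. Joining the dots in pairs by arcs and lifting these arcs identifies markings with $SO(3)$-bundles over the double branched cover $\Sigma(L)$. The group $\kh(L,\omega)$ is a $\delta$-graded vector space over $\F=\Z/2$, and for the trivial marking it is the reduced Khovanov homology $\overline{\kh}(L)$. Coefficients are in $\F$ unless indicated.

The main results of \cite{ss} concern \emph{two-fold quasi-alternating} (TQA) marked links. For these, $\kh(L,\omega)$ has dimension $\det(L)$ and lies in one $\delta$-grading, while the framed instanton homology $I^\#(\Sigma(L),\omega;\Z)$ is free of rank $\det(L)$, with known mod 4 graded ranks. In this article we relate the two theories for all marked links.

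\bigskip
\noindent\textbf{A $\delta$-graded spectral sequence.} Write $L^\dagger$ for the mirror of $L$.

\begin{theorem}\label{thm:ss}
For every two-fold marked link $(L,\omega)$ there is a spectral sequence $(E_r,d_r)$ with $E_2\cong\kh(L,\omega)$ that converges to $I^\#(\Sigma(L^\dagger),\omega)$. Its pages are graded by $\delta$, the differential $d_r$ lowers $\delta$ by $r$, and $d_r=0$ for even $r$.
\end{theorem}

The first sentence is Conjecture 1 of \cite{ss}. That paper verifies it by computer for prime links with at most ten crossings, using a spectral sequence whose starting page depends on the diagram and can be larger than $\kh(L,\omega)$. For trivial $\omega$, Scaduto \cite{scaduto} constructed a spectral sequence with the same two ends, filtered by the homological grading. Ours uses a different filtration, and the constraint on the differentials is new for trivial $\omega$ as well.

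\bigskip
\noindent\textbf{Links of small width.} A $\delta$-graded group has \emph{width at most $n$} if it is supported in $n$ consecutive gradings. TQA marked links have width at most one.

\begin{theorem}\label{thm:width}
For every two-fold marked link,
\[
\dim I^\#(\Sigma(L),\omega)\leq \dim\kh(L,\omega),
\]
and equality holds if $\kh(L,\omega)$ has width at most three.

If the width is at most one, then $I^\#(\Sigma(L),\omega;\Z)$ has rank $\det(L)$ and no 2-torsion. In this case $I^\#(\Sigma(L),\omega)$ is supported in the two even gradings mod 4. Their dimensions are equal if $\omega$ is non-trivial, and differ by $2^{|L|-1}$ if $\omega$ is trivial, where $|L|$ is the number of components.
\end{theorem}

\begin{corollary}\label{cor:seifert}
If $L$ has Turaev genus at most two, then $I^\#(\Sigma(L),\omega)\cong \kh(L,\omega)$ as vector spaces for every $\omega$. This applies to all Montesinos links, and hence to every $SO(3)$-bundle over every Seifert fibered space with base $S^2$.
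\end{corollary}

Watson \cite{watson} showed that $\dim\overline{\kh}(L)$ is not determined by $\Sigma(L)$. His phenomenon cannot occur in small width:

\begin{corollary}\label{cor:cover}
If $\Sigma(L)\cong\Sigma(L')$ and $\overline{\kh}(L)$ has width at most three, then $\dim\overline{\kh}(L)\leq\dim\overline{\kh}(L')$. Equality holds if $\overline{\kh}(L')$ also has width at most three.
\end{corollary}

\bigskip
\noindent\textbf{Further discussion.} Over $\mathbb{C}$, the framed instanton homology of Seifert fibered rational homology spheres agrees with Heegaard Floer homology \cite{abds,ly1}. Mod 2 it does not, because of the 2-torsion found by Bhat \cite{bhat} and by Li and Ye \cite{ly2}. The mod 2 computations closest to ours are those of Ghosh and Miller Eismeier \cite{gm}. They give a dimension formula for surgeries on a knot, obtained away from one slope also by Li and Ye, and evaluate it for twist knots and the pretzel knots $P(n,-3,3)$. They also quote computations for $\Sigma(2,3,6k\pm1)$ and for quotients of $SU(2)$. In Heegaard Floer theory, a different kind of compatibility between $\delta$ and the branched cover spectral sequence has been proposed; see \cite{baldwin,szabo}.

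Our argument is specific to $\F$. Unlike the TQA theorem of \cite{ss}, Theorem \ref{thm:width} says nothing about odd torsion, and it treats only relative mod 4 gradings. We do not claim that the pages after $E_2$ are invariants.

To prove Theorem \ref{thm:ss} we resolve only the crossings at which a diagram fails to alternate. We arrange that all the resulting diagrams are connected, a condition that goes back to Adams et al.\ \cite{adams}. The groups at the vertices of this cube are known from \cite{ss}, and the work lies in finding the maps. In both theories we identify the groups with spaces of polynomials on the flow space of the Tait graph, and the maps with restrictions to hyperplanes.

Several ideas from elsewhere guided this. The polynomial spaces resemble those of zonotopal algebra \cite{ap,hr}, whose deletion-contraction argument we borrow, and the quasi-invariants of \cite{cv}. The ring $R$ below is a coordinate ring of a cuspidal cubic. Its appearance was suggested by the work of Lekili and Perutz \cite{lp} on the torus and Dehn surgery, and by the elliptic functions in the blow-up formula \cite{fs}.

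\bigskip
\noindent\textbf{Outline.} The polynomial spaces are defined in Section \ref{sec:poly} and matched with twisted Khovanov homology in Section \ref{sec:kh}. In Section \ref{sec:inst} we construct operators on instanton homology, and in Section \ref{sec:rigid} we show that their formal properties force the same polynomial description. The theorems are proved in Section \ref{sec:ss}. Section \ref{sec:ex} contains the corollaries and examples.

\section{Tait graphs and polynomials}\label{sec:poly}

Let $G$ be the Tait graph of a connected link diagram. Its vertices are the shaded regions and its edge set $\cE$ is the set of crossings. The two smoothings of a crossing delete and contract the corresponding edge. We call an edge \emph{positive} if its $0$-smoothing is the deletion, and \emph{negative} otherwise. If all edges are positive, the diagram is alternating and its determinant is the number of spanning trees.

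\begin{defn}
A \emph{state} $x$ assigns to each edge $e$ a \emph{length} $m_e\in\Z\cup\{\infty\}$ and a \emph{label} $\ve_e\in\F$. Let $G_x$ be the spanning subgraph formed by the edges of finite length. The state is \emph{admissible} if all $m_e\geq0$, the graph $G_x$ is connected, and the edges of length $0$ contain no circuit.
\end{defn}

The diagram $D_x$ is obtained by deleting the edges of length $\infty$, contracting those of length $0$, and replacing each other edge by $|m_e|$ edges in series, with the sign of $m_e$. We write $x+(j,b)_e$ for the state obtained by adding $(j,b)$ to $(m_e,\ve_e)$, and $x|_{e=a}$ for the state obtained by replacing $(m_e,\ve_e)$ with $(\infty,a)$.

Let $x$ be admissible. Bridges and circuits will always be those of $G_x$, and a \emph{cotree} is the complement in $G_x$ of a spanning tree. The diagram $D_x$ is connected and alternating, with determinant
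\begin{equation}\label{eq:det}
\det(x)=\sum_{\text{cotrees }B}\;\prod_{e\in B}m_e>0.
\end{equation}
If $G_x$ is not a tree, it has a non-bridge $e$ with $m_e\geq1$. Any such edge is of one of two types.
\begin{itemize}
\item It is \emph{ordinary} if $x-(1,0)_e$ is admissible. Then $\det(x)=\det(x-(1,0)_e)+\det(x|_{e=0})$.
\item Otherwise it is \emph{tight}: $m_e=1$, and $e$ lies on a unique circuit $\gamma$ whose other edges have length $0$. Then $\det(x)=\det(x|_{e=0})$. We put $\ve(\gamma)=\sum_{f\in\gamma}\ve_f$.
\end{itemize}

Let $\cO_x$ be the quotient of $\F[w_e:e\in\cE]$ by the relations $\sum_{e\ni v}w_e=0$ for each vertex $v$, with loops counted twice, and $w_e=\ve_e$ for each edge of length $\infty$. For any cotree $B$, this is the polynomial ring $\F[w_B]$ in the variables $w_e$, $e\in B$. An edge $e$ of $G_x$ is a bridge exactly when $w_e$ is a constant in $\cO_x$. For a circuit $\gamma$, the substitution $w\mapsto w+z\gamma$, which adds an indeterminate $z$ to $w_e$ for each $e\in\gamma$, defines a map $\cO_x\to\cO_x[z]$.

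\begin{defn}
Let $P(x)$ be the space of $F\in\cO_x$ such that, for every circuit $\gamma$,
\begin{equation}\label{eq:circuit}
F(w+z\gamma)=c\,(z^n+\lambda z^{n-1})+(\text{terms of degree at most } n-2\text{ in }z)
\end{equation}
for some $c\in\cO_x$, where $n=\sum_{e\in\gamma}m_e$ and $\lambda=\sum_{e\in\gamma}(m_ew_e+\ve_e)$.
\end{defn}

For a single loop of length $j\geq 1$ and label $b$ we obtain the $j$-dimensional space
\[
R_{j,b}=\mathrm{span}\{w^j+bw^{j-1},\,w^{j-2},\ldots,w,1\}\subset\F[w].
\]
With $R_{0,0}=\F$ and $R_{0,1}=0$, these form a bigraded ring $R=\bigoplus R_{j,b}$. The following observations are immediate from the definition.
\begin{itemize}
\item[(P1)] If $F$ satisfies (\ref{eq:circuit}) for $x$ and $\gamma$, and $g\in R_{j,b}$, then $g(w_e)F$ satisfies (\ref{eq:circuit}) for $x+(j,b)_e$ and $\gamma$. The converse holds for $g=w+b\in R_{1,b}$, provided $w_e+b\neq0$ in $\cO_x$.
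\item[(P2)] For a non-bridge $e$, restriction to $w_e=a$ maps $P(x)$ to $P(x|_{e=a})$.
\end{itemize}

\begin{prop}\label{prop:bound}
For admissible $x$ we have $\dim P(x)\leq\det(x)$.
\end{prop}

\begin{proof}
We induct on the sum of the finite lengths. If $G_x$ is a tree then $P(x)=\F$. If $e$ is ordinary, then by (P1) the kernel of restriction to $w_e=0$ is $w_eP(x-(1,0)_e)$, and the bound follows from (P2). If $e$ is tight, choose a spanning tree containing $\gamma-e$, with cotree $B$. In the coordinates $w_B$, translation by $z\gamma$ changes only $w_e$. Thus (\ref{eq:circuit}) says that $F=c\,(w_e+\ve(\gamma))$ with $c\in\F[w_{B-e}]$, and restriction to $w_e=\ve(\gamma)+1$ is injective.
\end{proof}

\section{Twisted Khovanov homology of alternating diagrams}\label{sec:kh}

Fix $\ve\in\F^{\cE}$. Near each crossing $e$ choose two points of the diagram, on the two arcs that lie on one side of the edge $e$. Put a dot at both points if $\ve_e=1$.

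For $A\subset\cE$, consider the complete resolution that contracts $A$ and deletes the other edges. As in \cite[\S2]{ss}, its chain group $C_A$ is the exterior algebra on the space of sums of an even number of its circles. Let $\sigma_e$ be the saddle map from $C_A$ to $C_{A\cup e}$ or $C_{A-e}$. A merge identifies two circles, and a split multiplies by the sum of the two new circles. Let $\zeta_e$ be multiplication by the sum of the circles through the two chosen points. All these maps commute, and on $C_A$ we have
\[
\zeta_e=0\quad\text{if }e\in A,\qquad\qquad \sigma_e^2=\zeta_e\quad\text{if }e\notin A.
\]

A partition $\cE=\cE_0\sqcup\cE_1\sqcup\cE_\infty$ defines a state $x$, with data $(0,0)$, $(1,\ve_e)$ and $(\infty,\ve_e)$ on the three parts. We call $x$ a \emph{partial resolution}. The twisted Khovanov complex of the dotted diagram $D_x$ is
\[
C(x)=\bigoplus_{\cE_0\subset A\subset\cE_0\cup\cE_1}C_A,\qquad d|_{C_A}=\sum_{e\notin A}\ve_e\zeta_e+\sum_{e\in\cE_1-A}\sigma_e.
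\]
Let $\tau:C_\emptyset\to\F$ be the coefficient of the top exterior power. Put $\sigma_A=\prod_{e\in A}\sigma_e$ and $y_e=w_e+\ve_e$. We define $\phi:C(x)\to\cO_x$ by
\begin{equation}\label{eq:phi}
\phi(\xi)=\tau(\sigma_A\xi)\prod_{e\in A\cap\cE_1}y_e,\qquad \xi\in C_A.
\end{equation}
In effect, $\phi$ maps to a complex twisted by indeterminates, as in \cite{roberts,jaeger}.

\begin{prop}\label{prop:kh}
If $x$ is an admissible partial resolution, then $\phi$ induces an isomorphism $H(C(x))\cong P(x)$.
\end{prop}

\begin{proof}
\emph{(1) The map $\phi$ vanishes on boundaries.} For $\xi\in C_A$, the relations above and the equations $w_e=\ve_e$ on $\cE_\infty$ give
\[
\phi(d\xi)=\sum_{e\in\cE}w_e\,\tau(\zeta_e\sigma_A\xi)\prod_{f\in A\cap\cE_1}y_f.
\]
The circles for $C_\emptyset$ are the vertices of $G$, and there $\zeta_e$ is the sum of the ends of $e$. So $\sum w_e\zeta_e=0$ by the vertex relations. This step remains valid if $\cE_0$ contains a circuit.

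\medskip\noindent\emph{(2) Cycles map into $P(x)$.} Let $\xi=\sum\xi_A$ be a cycle and $\gamma$ a circuit. The term $\phi(\xi_A)$ satisfies (\ref{eq:circuit}) if $A$ contains $\gamma$, and also if $A$ omits at least two edges of $\gamma$. The remaining terms have degree at most $n-1$ in $z$. We must show that their total coefficient of $z^{n-1}$, namely
\begin{equation}\label{eq:coeff}
\sum_{|\gamma-A|=1}\tau(\sigma_A\xi_A)\prod_{f\in(A-\gamma)\cap\cE_1}y_f,
\end{equation}
is zero.

Let $x'$ be obtained by moving $\gamma$ into $\cE_0$, with associated map $\phi'$. Then $C(x')$ is a subcomplex of $C(x)$. In each of its resolutions, every circle lies inside or outside the plane curve $\gamma$. Let $\partial$ be the derivation sending inside circles to $1$ and outside circles to $0$. It commutes with the differential of $C(x')$, since each remaining edge lies on one side of $\gamma$.

If $\xi'$ is the part of $\xi$ in $C(x')$, then $d\xi=0$ gives $d\xi'=\sum\sigma_e\xi_A$, summed over pairs with $\gamma-A=\{e\}$. For such a pair, $\sigma_e$ splits a circle into an inside circle and an outside circle, so $\sigma_e\partial\sigma_e\xi_A=\xi_A$. Hence (\ref{eq:coeff}) equals $\phi'(\partial d\xi')=\phi'(d\partial\xi')$, which vanishes by (1).

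\medskip\noindent\emph{(3) The map $\phi$ is injective on homology.} A connected alternating diagram is TQA for every marking, so $\dim H(C(x))=\det(x)$ by \cite[Thm.\ 1]{ss}. We induct on $|\cE_1|$. For $e\in\cE_1$, let $x_0$ and $x_\infty$ be obtained by moving $e$ to $\cE_0$ and $\cE_\infty$.

Suppose some $e\in\cE_1$ is ordinary. In the exact sequence
\[
0\to C(x_0)\to C(x)\to C(x_\infty)\to0,
\]
$\phi$ carries the first map to multiplication by $y_e\neq0$, and the second to restriction to $y_e=0$. A class killed by $\phi$ therefore comes from $H(C(x_0))$, where it is again killed by $\phi$. So it is zero.

Suppose some $e\in\cE_1$ is a bridge. On $C(x_0)$ the map $\sigma_e^2$ is a split followed by a merge, so it is zero. It follows that $\sigma_e:C(x_0)\to C(x)$ is a chain map, and $\phi\sigma_e=\phi$. Thus $\phi$ has rank at least $\det(x_0)=\det(x)$ on $H(C(x))$.

Otherwise every edge of $\cE_1$ is tight, $\cE_0$ is a spanning tree, and $\det(x)=1$. Let $A=\cE_0\cup\cE_1$. Each deleted edge lies in a face of the connected graph $G_x$, and this face has one boundary circle. So every $\zeta_e$ vanishes on $C_A$, and $1\in C_A$ is a cycle. Deleting $\cE_1$ merges all the circles, and then deleting $\cE_0$ consists of splits. Hence $\tau(\sigma_A1)=1$ and $\phi(1)=\prod_{e\in\cE_1}y_e\neq0$.

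\medskip
Surjectivity now follows from Proposition \ref{prop:bound}.
\end{proof}

\section{Operators on framed instanton homology}\label{sec:inst}

The group $I^\#(Y,\omega;\Z)$ is the quotient, by an involution of degree 4, of Floer's homology for an admissible bundle over $Y\#T^3$. It is relatively $\Z/4$-graded and absolutely $\Z/2$-graded. We use the following facts.

\begin{itemize}
\item[(I1)] A cobordism $W$, with a surface $\nu$ dual to $w_2$, induces a map on $I^\#(\,\cdot\,;\Z)$. Up to sign, the map depends on $\nu$ only through its mod 2 class rel boundary. Its degree is given by an index formula, and so is defined and additive even when the map vanishes. Over $\Q$ one may insert classes $\mu(h)$, linear in $h\in H_2(W;\Z)$, each of which changes the degree by 2. The maps obey the gluing law along 3-manifolds with admissible bundles. See \cite{donaldson,km,scaduto,bs}.

\item[(I2)] Let $Z$ be the exceptional sphere in $W\#\overline{\mathbb{CP}}{}^2$. If $\nu\cdot Z$ is even, the map is $\pm$ that of $W$, and inserting $\mu(Z)$ gives zero. If $\nu\cdot Z$ is odd, the map is zero, and inserting $\mu(Z)$ gives $\pm$ the map of $W$. See \cite{fs} and \cite[Thm.\ 1.16]{bs}.

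\item[(I3)] Three Dehn fillings at mutual distance one, cyclically ordered as $\infty$-, $0$- and $1$-surgery, fit into an exact triangle of 2-handle maps over $\Z$. The bundles are given by one curve in the knot complement, together with a core of one of the three fillings. For a framed link there is a spectral sequence whose $(E_1,d_1)$ is the corresponding cube of $0$- and $1$-surgeries and 2-handle maps. It is filtered by the number of $1$-surgeries and converges to the homology of the original manifold. It is $\Z/4$-graded, with the vertex groups shifted so that each edge cobordism has degree $-1$, and all its differentials have degree $-1$. See \cite[Thms.\ 2.1, 2.2 and \S\S6--7]{scaduto}.

\item[(I4)] If $L$ has a connected alternating diagram, then $I^\#(\Sigma(L),\omega;\Z)$ is free of rank $\det(L)$ and lies in even gradings. The two graded ranks are equal for non-trivial $\omega$ and differ by $2^{|L|-1}$ otherwise \cite[Thm.\ 2]{ss}. For any $Y$, the group $I^\#(Y,\omega)$ vanishes if $\omega$ meets a 2-sphere oddly \cite[\S6]{ss}. Summing with $S^1\times S^2$, with its trivial bundle, doubles the dimension \cite[\S7]{scaduto}.
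\end{itemize}

\bigskip
\noindent\textbf{Local cobordisms.} For a state $x$ let $Y_x=\Sigma(D_x^\dagger)$. The ball around an edge $e$ lifts to a solid torus $U_{m_e}$, and the complement of these solid tori does not depend on $x$. We attach $T^3$ in this complement, over which all our cobordisms are products. The core of $U_{m_e}$ is the lift of an arc joining the two strands in the ball. Let $\omega_x$ consist of $\ve_e+m_e$ cores (mod 2) at each edge of finite length, and $\ve_e$ cores at each edge of length $\infty$. Set
\[
M(x)=I^\#(Y_x,\omega_x).
\]

Attaching a 2-handle along the core gives a cobordism rel boundary from $U_m$ to $U_{m+1}$, or, with another framing, to $U_\infty$. This cobordism is a 4-ball. So any given cycles in its two ends bound a surface in it, unique up to homology. For $a\in\F$ we obtain maps
\[
s_{e,a}:M(x)\to M(x+(1,a)_e),\qquad r_{e,a}:M(x)\to M(x|_{e=a}).
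\]
We omit $e$ when it is understood. The states with data $(m,\ve)$, $(m+1,\ve+a)$ and $(\infty,a)$ at $e$ have an odd total number of cores there. Every triple of core numbers with even total is realized by one curve on the boundary torus. Thus (I3), with the orientation conventions of \cite[\S3]{ss}, gives an exact triangle
\begin{equation}\label{eq:triangle}
\cdots\to M(x)\xrightarrow{\;s_a\;}M(x+(1,a)_e)\xrightarrow{\;r_a\;}M(x|_{e=a})\to M(x)\to\cdots.
\end{equation}

The cobordism for $r_as_b$ is the blow-up of the cobordism for $r_a$. Its exceptional sphere $Z$ is the union of the cocore of the first handle and the core of the second. When $b=a$ the bundle is odd on $Z$ \cite[\S3.4]{scaduto}, and changing $b$ adds $Z$ to $\nu$. Therefore
\begin{equation}\label{eq:parity}
\nu\cdot Z\equiv a+b+1\pmod 2.
\end{equation}

\begin{prop}\label{prop:axioms}
The groups $M(x)$, for admissible $x$, have the following properties.
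\begin{itemize}
\item[(M1)] $\dim M(x)=\det(x)$.
\item[(M2)] If $e$ is ordinary for $x$, then for each $a$ the following sequence is exact:
\[
0\to M(x-(1,a)_e)\xrightarrow{s_{e,a}}M(x)\xrightarrow{r_{e,a}}M(x|_{e=a})\to0.
\]
\item[(M3)] If $e$ is tight, with circuit $\gamma$, then $r_{e,a}$ is zero for $a=\ve(\gamma)$ and is an isomorphism for $a=\ve(\gamma)+1$.
\item[(M4)] If $e$ is a bridge and $w_e=c$ in $\cO_x$, then $s_{e,c}=0$ and $s_{e,c+1}$ is an isomorphism.
\item[(M5)] The ring $R$ acts at each edge $e$ of finite length, with $R_{j,b}$ mapping $M(x)$ to $M(x+(j,b)_e)$ and with $w+a\in R_{1,a}$ acting as $s_{e,a}$. For a non-bridge $e$ and $g\in R_{j,b}$ acting at $e$, we have $r_{e,a}\,g=g(a)\,r_{e,a}$. Operators at different edges commute.
\end{itemize}
\end{prop}

\begin{proof}[Proof of (M1)--(M4)]
Property (M1) is part of (I4), and (M2) follows from (\ref{eq:triangle}) by counting dimensions.

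For (M3) and (M4), two terms of the relevant triangle have dimension $\det(x)$. The third belongs to a split diagram, whose double cover is $Y_x\#S^1\times S^2$. In (M3) the splitting sphere meets the plane in $\gamma$. A lift of it meets the core at each edge of $\gamma$ once, so the bundle has parity $\ve(\gamma)+a$ on this lift. In (M4) the sphere crosses the edges of $G$ that join the two components of $G_x-e$, and the parity is $a+c$.

By (I4), the third term vanishes when the parity is odd, and has dimension $2\det(x)$ when it is even. The map between the other two terms is accordingly an isomorphism or zero.
\end{proof}

The maps $s_0$ and $s_1$ do not generate $R$, so (M5) requires one more operator. The local cobordism for $s_1s_0$ contains a sphere $S$ of square $-2$, formed from a cocore and a core. Let $t$ be the rational map of this cobordism with $\mu(S)$ inserted. It adds $(2,1)$ to the data at $e$.

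\begin{proof}[Proof of (M5)]
\emph{(1) Composition with $r_a$.} By (\ref{eq:parity}) and (I2),
\begin{equation}\label{eq:eval}
r_as_a=0,\qquad r_as_{a+1}=\pm r_a,\qquad r_at=\pm r_a.
\end{equation}
For the last equation, note that the cobordism for $r_as_1s_0$ is a double blow-up of that for $r_a$. The bundle is odd on exactly one of the exceptional classes $Z_1,Z_2$, and $S=\pm Z_1\pm Z_2$.

\medskip\noindent\emph{(2) Reduction to lens spaces.} Let $g$ be a word in $s_0,s_1,t$ of total bidegree $(j,b)$, with $j\geq1$. Starting from data $(m,\ve)$, it defines a local cobordism $X$ with bundle and insertions. The boundary of $X$ is the lens space $-U_m\cup U_{m+j}$.

Up to isomorphism these objects do not depend on $(m,\ve)$, and the isomorphism on the boundary does not depend on the word. Indeed, if $\kappa$ is the meridian of $U_\infty$, a Dehn twist along $\kappa$ shifts $m$, and adding the boundary-parallel annulus $\kappa\times[0,1]$ to $\nu$ shifts $\ve$. Taking $(m,\ve)=(0,0)$ identifies the boundary with the pair $\Lambda_{j,b}=(Y_x,\omega_x)$ for a single loop with data $(j,b)$.

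Let $[g]\in I^\#(\Lambda_{j,b};\Q)$ be the image of a generator of $I^\#(S^3;\Z)$ under $X$ minus a ball. Then $[g'g]=\pm g'[g]$, and $[s_b]$ generates $I^\#(\Lambda_{1,b};\Z)=\Z$. The computation in (1) shows that $r_a[g]$ is $0$ if $g$ contains $s_a$, and $\pm1$ otherwise.

Now consider the cobordism from $Y_x\#T^3$ to $Y_{x'}\#T^3$ defined by $g$, for any admissible state $x$ of any graph. Push $X$ into the interior, and join it by an arc to a neighborhood $T^2\times D^2$ of a torus in the $T^3$ summand on which the bundle is odd. The resulting region has boundary $\Lambda_{j,b}\#T^3$ and relative invariant $[g]$. Its complement depends only on $x$, $e$ and $(j,b)$, and defines an integral pairing of Floer groups. By the gluing law,
\begin{equation}\label{eq:pairing}
g\,\xi=\pm\langle\xi,[g]\rangle.
\end{equation}
Strictly, the pairing is between $\Z/8$-graded groups. Each of the three involutions acts by adding the same torus to $\nu$, so mod 2 the pairing descends to $I^\#$.

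\medskip\noindent\emph{(3) Integrality.} By (I3) and (I4), the map $r_1:I^\#(\Lambda_{2,1};\Z)\to\Z$ is onto, with kernel generated by $[s_1s_0]$. The grading of $[t]$ differs from that of $[s_1s_0]$ by 2, and $r_1[t]=\pm1$. Hence $[s_1s_0]$ and $[t]$ form an integral basis. By (\ref{eq:pairing}), $t$ preserves the free abelian groups $I^\#(Y_x,\omega_x;\Z)$ for admissible $x$. In particular every $[g]$ is integral.

We now reduce mod 2. Operators at different edges commute because their cobordisms have disjoint supports. By (\ref{eq:pairing}), any linear relation among the classes $[g]$ holds among the operators.

\medskip\noindent\emph{(4) Relations.} The classes $[s_0s_1]$ and $[s_1s_0]$ are non-zero and lie in the one-dimensional kernel of $r_0$, so they are equal. For $j\geq3$, a class in $I^\#(\Lambda_{j,b})$ killed by $r_0$ and $r_1$ lies in the image of $s_0s_1$. This follows from (M2), applied twice, and (\ref{eq:eval}).

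The class $[ts_a]+[s_at]$ is killed by $r_0$ and $r_1$, so it is a multiple of $[s_0s_1s_a]$. Its two terms have the same grading, since $r_{a+1}$ is non-zero on both. This grading differs by 2 from that of $[s_0s_1s_a]$. Hence $ts_a=s_at$.

In the same way, $[t^2]+[s_0^4]+[s_1^4]$ is homogeneous and is killed by $r_0$ and $r_1$. It is thus a combination of $[s_0^2s_1^2]$ and $[s_0s_1t]$, and the latter has the wrong grading. So for a universal constant $\alpha\in\F$,
\begin{equation}\label{eq:cubic}
t^2=s_0^4+s_1^4+\alpha\,s_0^2s_1^2.
\end{equation}

The assignments $s_a\mapsto w+a\in R_{1,a}$ and $t\mapsto1+\alpha(w^2+w)\in R_{2,1}$ respect (\ref{eq:cubic}). The resulting map from $\F[s_0,s_1,t]$ modulo (\ref{eq:cubic}) to $R$ is onto. This is clear for $j\leq2$, and $R_{j+1,b}=wR_{j,b}+(w+1)R_{j,b+1}$ for $j\geq2$. Both rings have dimension $j$ in bidegree $(j,b)$ for $j\geq 1$, so the map is an isomorphism. This gives the action of $R$, whatever the value of $\alpha$. The formula for $r_ag$ is (\ref{eq:eval}).
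\end{proof}

\section{Framed instanton homology of alternating diagrams}\label{sec:rigid}

This section is purely algebraic, and uses only (M1)--(M5).

\begin{prop}\label{prop:rigid}
There are isomorphisms $M(x)\cong P(x)$, for all admissible $x$, under which $r_{e,a}$ is restriction to $w_e=a$ for every non-bridge $e$.
\end{prop}

\begin{proof}
Call two admissible states \emph{equivalent} if they have the same edges of length $\infty$, with the same labels on those edges. Fix an equivalence class. The graph $G_x$, its first Betti number $k$, and the ring $\cO=\cO_x$ depend only on the class.

For $j\geq2$ the constant polynomial $1$ is an element $1_{j,b}\in R_{j,b}$. Products of these elements, acting at the various edges, make the groups $M(x)$ into a directed system. Let $\M$ be its direct limit. Any $g\in\F[w]$ lies in $R_{j,b}$ once $j\geq\deg g+2$, and its action on $\M$ does not depend on $(j,b)$. So $\M$ is a module over $\F[w_e:e\in G_x]$, in which $s_{e,a}$ acts as $w_e+a$.

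\medskip\noindent\textbf{Claim:} \emph{There is a module isomorphism $\M\cong\cO$ under which each $M(x)$ maps isomorphically onto $P(x)$.}

\medskip
The claim implies the proposition. Indeed, by (M2) and (M5), $r_{e,a}$ induces a surjective module map $\cO\to\cO/(w_e+a)$. This map sends $1$ to a unit, and the only unit in a polynomial ring over $\F$ is $1$.

We prove the claim by induction on $k$. If $k=0$, each $M(x)$ is one-dimensional. We have $1_{j,b}^2=(s_0^2+s_1^2)^j$, which is an isomorphism by (M4). So $\M=\F$, and (M4) gives the module structure.

Now let $k\geq1$. For each non-bridge $e$, the limit of (M2) and the inductive hypothesis give an exact sequence of modules
\begin{equation}\label{eq:limit}
0\to\M\xrightarrow{\;w_e+a\;}\M\to\cO/(w_e+a)\to0.
\end{equation}
We will also use the following growth estimate. Let $A$ be a set of edges of $G_x$, and put $x_N=x+\sum_{e\in A}(N+1,0)_e$.
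\begin{itemize}
\item[($*$)] The products of elements of $M(x)$ with monomials in $w_A$, of degree less than $N$ in each variable, span a subspace of $\M$ of dimension at most $\det(x_N)$.
\end{itemize}
This holds because all these products come from $M(x_N)$.

\medskip\noindent\emph{(1) The module has rank one.} Let $B$ be a cotree, and let $J_B\subset\M$ be the submodule of $\F[w_B]$-torsion. For $A=B$ we have $\det(x_N)=N^k+O(N^{k-1})$ by (\ref{eq:det}). So $\M$ has rank at most one over $\F[w_B]$.

For $e\in B$ and $a\in\F$ we have
\begin{equation}\label{eq:tors}
J_B\subset(w_e+a)\M.
\end{equation}
To see this, suppose $g\xi=0$ with $0\neq g\in\F[w_B]$. As $w_e+a$ acts injectively, we may assume that it does not divide $g$. Then $\xi$ maps to zero in the domain $\cO/(w_e+a)$.

Hence $\M/J_B$ is torsion-free of rank exactly one. For an edge $f$ of $G_x$ outside $B$, the variable $w_f$ acts on it as a fraction $g_f/h_f$, with $g_f,h_f\in\F[w_B]$ coprime. Let $\ell_f\in\F[w_B]$ be the affine-linear function that equals $w_f$ in $\cO$, and put
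\[
\Delta_f=g_f+h_f\ell_f.
\]
By (\ref{eq:tors}), $g_f+h_fw_f$ annihilates $\cO/(w_e+a)$ for $e\in B$. Therefore
\begin{equation}\label{eq:divide}
w_e^2+w_e\ \text{ divides }\ \Delta_f\quad\text{for every }e\in B.
\end{equation}

\medskip\noindent\emph{(2) There is no torsion.} Suppose that $\ell_f$ involves $w_e$, or equivalently that $B'=B-e+f$ is a cotree. Then $g_f/h_f$ involves $w_e$, since otherwise $\Delta_f$ would have degree exactly one in $w_e$, contrary to (\ref{eq:divide}). So $w_{B-e}$ and $g_f/h_f$ are algebraically independent, and $\M/J_B$ is torsion-free over $\F[w_{B'}]$. This gives $J_{B'}\subset J_B$, and by symmetry they are equal. Any two cotrees are connected by such exchanges, so $J=J_B$ does not depend on $B$.

Suppose that some non-zero $\xi\in M(x)$ maps into $J$, and choose one for which the sum of the finite lengths of $x$ is least. Every non-bridge $e$ lies in a cotree. So (\ref{eq:tors}) and the injectivity in the inductive hypothesis give $r_{e,a}\xi=0$ for both values of $a$.

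Choose a non-bridge $e$ with $m_e\geq1$. It is not tight, by (M3). So it is ordinary, and $\xi=s_{e,0}\xi'$ by (M2). Then $\xi'$ also maps into $J$, contradicting minimality. We conclude that $J=0$ and that each $M(x)$ injects into $\M$.

\medskip\noindent\emph{(3) The relations of $\cO$ hold in $\M$.} We show that $w_f$ acts as $\ell_f$, that is, $\Delta_f=0$. If $\ell_f$ is constant then $f$ is a bridge, and this is (M4).

Suppose $\ell_f$ involves $w_e$. Since $\M$ also has rank one over $\F[w_{B-e+f}]$, the fraction $g_f/h_f$ generates $\F(w_B)$ over $\F(w_{B-e})$. It is therefore a M\"obius function of $w_e$. In other words, $g_f$ and $h_f$ have degree at most one in $w_e$.

If $\ell_f$ involves two variables $w_e$ and $w_{e'}$, it follows that no monomial of $\Delta_f$ is divisible by $w_e^2w_{e'}^2$. By (\ref{eq:divide}), this forces $\Delta_f=0$.

If $\ell_f$ involves only $w_e$, then no cotree contains both $e$ and $f$. For $A=\{e,f\}$ we thus have $\det(x_N)=O(N)$, and ($*$) shows that $g_f/h_f$ is algebraic over $\F(w_e)$. Since $\F(w_e)$ is algebraically closed in $\F(w_B)$, both $g_f$ and $h_f$ lie in $\F[w_e]$. If $\Delta_f\neq0$, then it has degree two, so $h_f=w_e+a$ for some $a\in\F$. By (\ref{eq:divide}), $h_f$ divides $\Delta_f$ and hence $g_f$. This contradicts coprimality.

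\medskip\noindent\emph{(4) The module is an ideal.} Suppose all finite lengths of $x$ are at least 2, and $m_e\geq3$. Then $M(x)$ is spanned by the images of $s_{e,0}$ and $s_{e,1}$. For a bridge this is (M4). For a non-bridge it follows from (M2), because $r_{e,0}s_{e,1}=r_{e,0}$ is onto. So $\M$ is generated by the finitely many $M(x)$ with all finite lengths equal to 2.

Thus $\M$ is a finitely generated, torsion-free $\cO$-module of rank one. We identify it with an ideal of $\cO$ whose elements have no common factor.

\medskip\noindent\emph{(5) The circuit conditions hold.} Fix a circuit $\gamma$, an edge $e\in\gamma$, and a spanning tree containing $\gamma-e$, with cotree $B$. Put $K=\F(w_{B-e})$, so that $\cO\subset K[w_e]$. We have $w_f\in w_e+K$ for $f\in\gamma$, and $w_f\in K$ for $f\notin\gamma$. Condition (\ref{eq:circuit}) for $\gamma$ is a $K$-linear condition on $K[w_e]$. By Gauss's lemma, the $K$-span of $\M$ is all of $K[w_e]$.

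Let $n=\sum_{f\in\gamma}m_f$. The cotrees containing $B-e$ are the sets $B-e+f$ with $f\in\gamma$. So for $A=B-e$ the leading term of $\det(x_N)$ is $nN^{k-1}$, and ($*$) gives
\begin{equation}\label{eq:Kdim}
\dim_K K\!\cdot\! M(x)\leq n.
\end{equation}

Let $x_0$ be the state in our class with data $(1,0)$ on $B$ and $(0,0)$ on the tree, and let $\xi_0$ generate $M(x_0)\cong\F$. By (M3) and (\ref{eq:limit}), the polynomial $\xi_0$ is divisible by $w_e$. Let $d\geq1$ be its degree in $w_e$. If all finite lengths of $x$ are large, then $K\cdot M(x)$ contains
\begin{itemize}
\item the polynomials $1,w_e,\ldots,w_e^{d-1}$;
\item the multiples of $\xi_0$ obtained by acting with $R$, in the bidegrees that take $x_0$ to $x$.
\end{itemize}
The space $R_{j,b}$ contains polynomials of every degree from $0$ to $j$ except $j-1$. So these multiples realize the degree $d+i$ for every $0\leq i\leq n-1$ except $i=n-2$. Altogether we have found $d+n-1$ distinct degrees. By (\ref{eq:Kdim}), $d=1$ and the listed polynomials span $K\cdot M(x)$.

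Thus $\xi_0\in Kw_e$, and it satisfies (\ref{eq:circuit}) for $x_0$ and $\gamma$. By (P1) its multiples satisfy (\ref{eq:circuit}) for $x$, and so does $1$. Hence all of $M(x)$ does. For arbitrary admissible $x$, we make the lengths large by applying operators $s_{f,a}$ with $w_f+a\neq0$ in $\cO$, and then use the converse in (P1).

\medskip
We have shown that $M(x)\subset P(x)$. Equality follows from (M1) and Proposition \ref{prop:bound}. Since $1\in P(x)$ when the lengths are large, $\M=\cO$. This proves the claim.
\end{proof}

\section{The spectral sequence and its gradings}\label{sec:ss}

\begin{prop}\label{prop:diagram}
Every link has a connected diagram in whose Tait graph the positive edges form a connected spanning subgraph and the negative edges form a forest.
\end{prop}

\begin{proof}
Start with any connected diagram. Replace each negative edge, from $v_0$ to $v_3$ say, by a path $v_0v_1v_2v_3$ of three positive edges together with a negative edge from $v_1$ to $v_3$. This replaces a crossing by a rational tangle of fraction
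\[
1+\frac{1}{-1+\frac12}=-1,
\]
so the link is unchanged. The positive edges now connect all the vertices. Each negative edge has an end $v_1$ that meets no other negative edge, so the negative edges contain no circuit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ss}]
Choose a diagram $D$ of $L$ as in Proposition \ref{prop:diagram}, with positive edges $\cE_+$ and negative edges $\cE_-$. The pair of dots at a crossing puts one dot on each strand. As $D$ is connected, we may choose $\ve\in\F^\cE$ so that the dots of Section \ref{sec:kh} represent $\omega$.

For $u\subset\cE_-$, let $x_u$ be the partial resolution with $\cE_1=\cE_+$, $\cE_\infty=u$ and $\cE_0=\cE_--u$. Every $x_u$ is admissible. Define a complex $P^\bullet$ by
\[
P^p=\bigoplus_{|u|=p}P(x_u),
\]
with differential the sum of the restrictions to $w_e=\ve_e$, for $e\in\cE_--u$.

\medskip\noindent\emph{(1) The homology of $P^\bullet$ is $\kh(L,\omega)$.} The twisted Khovanov complex of $D$ is $\bigoplus_uC(x_u)$, with the additional differentials $\sigma_e:C(x_u)\to C(x_{u\cup e})$. By (\ref{eq:phi}), $\phi\sigma_e$ is the restriction of $\phi$ to $w_e=\ve_e$. Filter by $p=|u|$. By Proposition \ref{prop:kh}, the first page is $P^\bullet$.

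Take an element of $C_A$ of exterior degree $i$, in a resolution with $l$ circles, and put $\beta=\frac12(l-1)-i$. The number of $1$-smoothings is $|A\cap\cE_+|+p$. So the grading of \cite[\S2]{ss} is
\[
\delta=\beta-\tfrac12\big(|A\cap\cE_+|+p\big)+\text{const}.
\]
Every saddle lowers $\beta$ by $\frac12$. Thus $\tau\sigma_A$ vanishes unless $\beta=\frac12(|A|+1-n_G)$, where $n_G$ is the number of vertices of $G$. Since $|A|=|A\cap\cE_+|+|\cE_-|-p$, the map $\phi$ on $C(x_u)$ vanishes outside the grading $\delta=\delta_0-p$, for a constant $\delta_0$.

As $\phi$ is injective on homology, column $p$ of the first page lies in this one grading. The twisted differential lowers $\delta$ by one, so there are no higher differentials, and
\begin{equation}\label{eq:KhP}
H^p(P^\bullet)\cong\kh(L,\omega)_{\delta_0-p}.
\end{equation}

\medskip\noindent\emph{(2) The instanton spectral sequence.} Let $x_-$ be the state with data $(\pm1,\ve_e)$ on $\cE_\pm$, so that $Y_{x_-}=\Sigma(L^\dagger)$. The cycle $\omega_{x_-}$ has $\ve_e+1$ cores at each edge, and each core corresponds to a dot on both strands of its crossing. The sum of all the cores is null-homologous mod 2, because each component of $L$ passes through crossings an even number of times. So $\omega_{x_-}$ represents $\omega$.

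At each $e\in\cE_-$ use the triangle (\ref{eq:triangle}) with $a=\ve_e$. Its three terms have data $(-1,\ve_e)$, $(0,0)$ and $(\infty,\ve_e)$. Then (I3) gives a spectral sequence converging to $I^\#(\Sigma(L^\dagger),\omega)$ with
\[
E_1^p=\bigoplus_{|u|=p}M(x_u),\qquad d_1=\sum r_{e,\ve_e}.
\]
By Proposition \ref{prop:rigid}, this complex is $P^\bullet$. So $E_2\cong\kh(L,\omega)$ by (\ref{eq:KhP}). The differential $d_r$ raises $p$ by $r$, and therefore lowers $\delta$ by $r$.

\medskip\noindent\emph{(3) Mod 4 gradings.} Let $x_+$ have data $(1,\ve_e)$ at every edge. Consider the states that agree with $x_+$ on $\cE_+$ and have one of the data in
\begin{equation}\label{eq:three}
(0,0)\xrightarrow{\;s_{\ve_e}\;}(1,\ve_e)\xrightarrow{\;r_{\ve_e}\;}(\infty,\ve_e)
\end{equation}
at each $e\in\cE_-$. They are all admissible. Fix a mod 4 grading $\mathrm{gr}$ on $M(x_+)$ with values in $\{0,2\}$, and transport it to these states by giving the cobordisms in (\ref{eq:three}) degree $0$. This is consistent, since cobordisms at different edges commute. Applying (M2) at each negative edge gives an isomorphism of graded vector spaces
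\begin{equation}\label{eq:graded}
(E_1,\mathrm{gr})\cong(M(x_+),\mathrm{gr}).
\end{equation}

By (\ref{eq:parity}), the composite (\ref{eq:three}) is the blow-up of the cobordism defining $d_1$, with an odd bundle on the exceptional sphere. By (I2), the latter cobordism therefore has $\mathrm{gr}$-degree 2. So the mod 4 grading of the spectral sequence is $\mathrm{gr}+p$, up to an overall shift. Since $\mathrm{gr}$ is even and every differential has degree $-1$, we conclude that $d_r=0$ for even $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:width}]
Reversing orientation dualizes $I^\#$, so we may work with $\Sigma(L^\dagger)$. The inequality follows from Theorem \ref{thm:ss}. If the width is at most three, then $d_r=0$ for $r\geq3$. As $d_2=0$, equality holds.

Suppose the width is at most one. Then $E_2=E_\infty$ lies in a single column, and hence in a single mod 2 grading. The Euler characteristic of $I^\#$ is $\det(L)$ \cite{scaduto}. So $I^\#(\Sigma(L^\dagger),\omega)$ is even and has dimension $\det(L)$. The rank over $\Z$ is at least the Euler characteristic, so it equals $\det(L)$, and there is no 2-torsion by the universal coefficient theorem.

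Finally, consider the dimension in $\mathrm{gr}=0$ minus the dimension in $\mathrm{gr}=2$. As $d_1$ has $\mathrm{gr}$-degree 2, this number is the same for $E_2$ as for $E_1$. By (\ref{eq:graded}) it is the same as for $M(x_+)$. The alternating diagram $D_{x_+}$ differs from $D$ by crossing changes and carries the same dots. It has $|L|$ components, and its marking is trivial exactly when $\omega$ is. The last assertion now follows from (I4).
\end{proof}

\section{Montesinos links and examples}\label{sec:ex}

\begin{proof}[Proof of Corollary \ref{cor:seifert}]
There is a $\delta$-graded spectral sequence from $\overline{\kh}(L)$ to $\kh(L,\omega)$ \cite[\S2]{ss}, so twisting does not increase the width. The spanning tree complex bounds the width of $\overline{\kh}(L)$ by the Turaev genus plus one \cite{cks}. Thus Theorem \ref{thm:width} applies. Montesinos links have Turaev genus at most one \cite{ak}, and every Seifert fibered space over $S^2$ is the double cover of such a link.
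\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cover}]
By Theorem \ref{thm:width},
\[
\dim\overline{\kh}(L)=\dim I^\#(\Sigma(L))=\dim I^\#(\Sigma(L'))\leq\dim\overline{\kh}(L'),
\]
with equality when $\overline{\kh}(L')$ has width at most three.
\end{proof}

\bigskip
\noindent\textbf{The link L8n3.} This pretzel link has determinant 4 and one non-trivial marking $\omega$ that is not TQA. In \cite{ss} it is computed that $\dim\kh(L,\omega)=8$, and that the mod 4 graded dimensions of $I^\#(\Sigma(L^\dagger),\omega)$ are at most $(3,1,3,1)$. By Corollary \ref{cor:seifert}, all four bounds are attained.

\bigskip
\noindent\textbf{The Poincar\'e sphere.} The torus knot $T_{3,5}$ is a pretzel knot, and its reduced Khovanov homology has dimension 7. So $\dim I^\#(\Sigma(2,3,5))=7$, in agreement with \cite{gm}. The rank over $\Q$ is one, while the reduced odd Khovanov homology has rank three \cite{scaduto}. The collapse in Theorem \ref{thm:width} therefore has no direct rational analogue.

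\bigskip
\noindent\textbf{The Brieskorn sphere $\Sigma(2,5,9)$.} This manifold is the double cover of a Montesinos knot and also of $T_{5,9}$. Their reduced Khovanov homologies have dimensions 15 and 57, respectively \cite{watson}. Hence $\dim I^\#(\Sigma(2,5,9))=15$, and the spectral sequence for $T_{5,9}$ does not collapse. The equality in Theorem \ref{thm:width} thus fails without a hypothesis on the width.

\begin{thebibliography}{99}

\bibitem{ak} T. Abe and K. Kishimoto, \emph{The dealternating number and the alternation number of a closed 3-braid}, J. Knot Theory Ramifications 19 (2010), 1157--1181.

\bibitem{adams} C. Adams et al., \emph{Almost alternating links}, Topology Appl. 46 (1992), 151--165.

\bibitem{abds} A. Alfieri, J. Baldwin, I. Dai and S. Sivek, \emph{Instanton Floer homology of almost-rational plumbings}, Geom. Topol. 26 (2022).

\bibitem{ap} F. Ardila and A. Postnikov, \emph{Combinatorics and geometry of power ideals}, Trans. Amer. Math. Soc. 362 (2010).

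\bibitem{baldwin} J. Baldwin, \emph{On the spectral sequence from Khovanov homology to Heegaard Floer homology}, arXiv:0809.3293.

\bibitem{bs} J. Baldwin and S. Sivek, \emph{Instantons and L-space surgeries}, J. Eur. Math. Soc. 25 (2023); arXiv:1910.13374.

\bibitem{bhat} D. Bhat, \emph{Surgery exact triangles in instanton theory}, preprint (2023).

\bibitem{cv} O. Chalykh and A. Veselov, \emph{Commutative rings of partial differential operators and Lie algebras}, Comm. Math. Phys. 126 (1990).

\bibitem{cks} A. Champanerkar, I. Kofman and N. Stoltzfus, \emph{Graphs on surfaces and Khovanov homology}, Algebr. Geom. Topol. 7 (2007).

\bibitem{donaldson} S. Donaldson, \emph{Floer homology groups in Yang--Mills theory}, Cambridge University Press, 2002.

\bibitem{fs} R. Fintushel and R. Stern, \emph{The blowup formula for Donaldson invariants}, Ann. of Math. 143 (1996).

\bibitem{gm} S. Ghosh and M. Miller Eismeier, \emph{Framed instanton homology and Fr{\o}yshov's invariant}, arXiv:2511.18885.

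\bibitem{hr} O. Holtz and A. Ron, \emph{Zonotopal algebra}, Adv. Math. 227 (2011).

\bibitem{jaeger} T. Jaeger, \emph{A remark on Roberts' totally twisted Khovanov homology}, J. Knot Theory Ramifications 22 (2013).

\bibitem{km} P. Kronheimer and T. Mrowka, \emph{Khovanov homology is an unknot-detector}, Publ. Math. IH\'ES 113 (2011).

\bibitem{lp} Y. Lekili and T. Perutz, \emph{Fukaya categories of the torus and Dehn surgery}, Proc. Natl. Acad. Sci. USA 108 (2011).

\bibitem{ly1} Z. Li and F. Ye, \emph{Knot surgery formulae for instanton Floer homology II: applications}, arXiv:2209.11018.

\bibitem{ly2} Z. Li and F. Ye, \emph{2-torsion in instanton Floer homology}, preprint (2024).

\bibitem{roberts} L. Roberts, \emph{Totally twisted Khovanov homology}, Geom. Topol. 19 (2015).

\bibitem{scaduto} C. Scaduto, \emph{Instantons and odd Khovanov homology}, J. Topol. 8 (2015); arXiv:1401.2093.

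\bibitem{ss} C. Scaduto and M. Stoffregen, \emph{Two-fold quasi-alternating links, Khovanov homology and instanton homology}, Quantum Topol. 9 (2018); arXiv:1605.05394.

\bibitem{szabo} Z. Szab\'o, \emph{A geometric spectral sequence in Khovanov homology}, arXiv:1010.4252.

\bibitem{watson} L. Watson, \emph{A remark on Khovanov homology and two-fold branched covers}, arXiv:0808.2797.

\end{thebibliography}

\end{document}
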